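# A short proof of the Bruinier–Ono–Rhoades algebraicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruinier, Ono and Rhoades proved that a harmonic weak Maass form which is good for a CM newform $g$ has a holomorphic part with algebraic coefficients. We give a short proof, which also yields the sharper known conclusion that the coefficients lie in the coefficient field of $g$. The key observation is that every positive integer lies in a residue class on which the non-holomorphic part vanishes. Each coefficient is therefore a coefficient of a weakly holomorphic modular form.

## 1. Introduction

### The theorem

Write $z=x+iy$, $q^m=e^{2\pi imz}$, and $(\phi|_w\gamma)(z)=(cz+d)^{-w}\phi(\gamma z)$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\mathbb R)$. We use $S_w$ for spaces of cusp forms and $M^!_w$ for spaces of weakly holomorphic forms.

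Let $k\ge2$ be an integer and let $\chi$ be a Dirichlet character modulo $N$. Let $f\in H_{2-k}(\Gamma_0(N),\chi)$ be a harmonic weak Maass form in the sense of [BOR]. Thus $f$ transforms with weight $2-k$ and character $\chi$, is annihilated by the weight $2-k$ Laplacian, and at each cusp differs from a finite principal part by an exponentially small error. Separation of variables [BF, §3] gives, for each $\gamma\in\mathrm{SL}_2(\mathbb Z)$,

$$
f|_{2-k}\gamma=\sum_{m\gg-\infty}c^+_\gamma(m)\,q^m+\sum_{m<0}c^-_\gamma(m)\,\Gamma(k-1,4\pi|m|y)\,q^m ,\tag{1}
$$

with $m\in\frac1N\mathbb Z$. For $\gamma=1$ only integers $m$ occur, and we write $c^\pm(m)$. The holomorphic part of $f$ is $f^+=\sum c^+(m)q^m$.

Let $g=\sum_{n\ge1}\lambda(n)q^n\in S_k(\Gamma_0(N),\bar\chi)$ be a normalized newform, and let $F_g$ be the number field generated by its coefficients. The form $f$ is *good for* $g$ if:

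1. $c^+(m)\in F_g$ for all $m\le0$;
2. $c^+_\gamma(m)=0$ for all $m<0$ and all $\gamma\notin\Gamma_0(N)$;
3. the cusp form $\xi_{2-k}f=-(4\pi)^{k-1}\sum_{n\ge1}\overline{c^-(-n)}\,n^{k-1}q^n$ equals $g/\|g\|^2$.

As in [BOR], $g$ has *complex multiplication* (CM) if $g=\sum_{\mathfrak a}\psi(\mathfrak a)q^{\mathrm N\mathfrak a}$ for a Hecke character $\psi$ of an imaginary quadratic field $K$. The sum runs over the integral ideals prime to the conductor. We write $-\delta$ for the discriminant of $K$.

**Theorem.** *Let $f$ be good for $g$.*

*(a) If $g$ has complex multiplication, then $c^+(n)\in F_g$ for all $n$.*

*(b) For any newform $g$, if $n\geq 1$ and $\lambda(n)=0$, then $c^+(n)\in F_g$.*

### Previous work

The main theorem of Bruinier, Ono and Rhoades [BOR, Theorem 1.3] is (a) with the larger field $F_g(e^{2\pi i/N\delta})$. Their proof has two stages.

- They add two character twists of $f$ to obtain a weakly holomorphic form. They compute the field of its principal parts at every cusp, and apply Shimura's theorem on the compatibility of the Galois and $\mathrm{SL}_2(\mathbb Z)$ actions. This treats the $n$ with $\left(\frac{-\delta}{n}\right)=1$.
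- To reach the other $n$, they adapt [BO, Lemma 7.4] to show that $f$ is a Hecke eigenform modulo weakly holomorphic forms with coefficients in $F_g$. They then argue by induction.

They also show that $c^+(n)$ is algebraic if $\operatorname{ord}_p n$ is odd for a prime $p\nmid N$ with $\lambda(p)=0$ [BOR, Theorem 1.4]. The Hecke recursion gives $\lambda(n)=0$ for such positive $n$, so this is contained in (b). Part (b) itself follows from a theorem of Guerzhoy, Kent and Ono [GKO, Theorem 1.1].

Candelori [C] reproved algebraicity in the CM case using the de Rham cohomology of modular curves, and Brown [Br] explained it in terms of periods. The question of whether the field $F_g$ suffices was raised in [BOR]. Ehlen, Li and Schwagenscheidt [ELS, Corollary 1.2] answered it, proving (a) by means of regularized theta lifts and the Galois action on CM values. They report that Candelori's method could also give this result.

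### What is new

The statement of the Theorem is known, and the contribution here is the proof. The new observation is that $c^-$ vanishes on the entire residue class of $n$ modulo $\delta n^2$, for **every** $n\ge1$. This removes the second stage of the original proof: no Hecke operator is applied to $f$, and there is no induction.

The first stage also becomes simpler. We control the poles before restricting to the residue class, while there is still only one cusp with a pole. This avoids both the computation of principal parts at the other cusps and Shimura's compatibility theorem. No roots of unity enter the field, so we obtain $F_g$ without cohomology or theta lifts.

Three ideas are borrowed. Removing a non-holomorphic part by twisting or sieving appears in [BrO] and [BOR]. Comparing a form of weight $2-k$ with its conjugates is from [BOR]. Differentiating to weight $k$ appears in [BOR] and underlies [C] and [Br]. No result of these papers is assumed.

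## 2. Three classical facts

The first fact is the standard rationality theorem for holomorphic cusp forms. The other two are elementary, and we recall their proofs.

**Fact A (conjugation).** For $\sigma\in\operatorname{Aut}(\mathbb C)$, let $\phi^\sigma$ be the series obtained by applying $\sigma$ to the coefficients of the $q$-expansion of $\phi$ at $\infty$. *For $w\geq 2$, the map $\phi\mapsto\phi^\sigma$ preserves $S_w(\Gamma_1(M))$ and sends $S_w(\Gamma_0(M),\chi)$ to $S_w(\Gamma_0(M),\sigma\circ\chi)$* [DS, Proposition 2.7].

*The same holds for $M^!_w$ in every integral weight.* Indeed, the discriminant function $\Delta$ has integer coefficients and no zeros in the upper half-plane. For large $r$ the product $\phi\Delta^r$ is a cusp form, and $\phi^\sigma=(\phi\Delta^r)^\sigma/\Delta^r$.

**Fact B (sieving).** Fix a residue class $n \bmod L$. On functions of period $1$, the operator

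$$
(P\phi)(z)=\frac1L\sum_{j=0}^{L-1}e^{-2\pi ijn/L}\,\phi(z+j/L)
$$

keeps exactly the Fourier terms of index $m\equiv n \pmod L$. *If $\phi$ is invariant in weight $w$ under $\Gamma_1(N)$, then $P\phi$ is invariant under $\Gamma_1(NL^2)$. If $\phi$ grows at most exponentially at every cusp, or vanishes at every cusp, then so does $P\phi$.*

*Proof.* Let $T=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ with $t=j/L$. For $\gamma\in\Gamma_1(NL^2)$ we have

$$
T\gamma T^{-1}=\begin{pmatrix}a+tc&b+t(d-a)-t^2c\\c&d-tc\end{pmatrix}\in\Gamma_1(N),
$$

which gives the invariance. For any $\gamma\in\mathrm{SL}_2(\mathbb Z)$, choose $\gamma'\in\mathrm{SL}_2(\mathbb Z)$ with $\gamma'\infty=T\gamma\infty$. Then $(\phi|_wT\gamma)(z)$ is a constant multiple of $(\phi|_w\gamma')(\alpha z+\beta)$ for some $\alpha>0$ and $\beta\in\mathbb R$. This gives the behaviour at the cusps. ∎

**Fact C (Bol's identity [Bol]).** *Let $D=\frac1{2\pi i}\frac{\partial}{\partial z}$. For smooth $\phi$ and $\gamma\in\mathrm{SL}_2(\mathbb R)$,*

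$$
D^{k-1}(\phi|_{2-k}\gamma)=(D^{k-1}\phi)|_k\gamma .
$$

*Proof.* For holomorphic $\phi$, Cauchy's formula and the identity $\gamma\tau-\gamma z=\frac{\tau-z}{(c\tau+d)(cz+d)}$ give

$$
\phi^{(k-1)}(\gamma z)=\frac{(k-1)!}{2\pi i}\oint\frac{\phi(\gamma\tau)\,d(\gamma\tau)}{(\gamma\tau-\gamma z)^k}
=(cz+d)^k\,\frac{(k-1)!}{2\pi i}\oint\frac{(\phi|_{2-k}\gamma)(\tau)\,d\tau}{(\tau-z)^k},
$$

which is the claim. For smooth $\phi$, the chain rule expresses both sides as linear combinations of the values $(D^j\phi)(\gamma z)$, $0\le j<k$, with coefficients independent of $\phi$. At a given point these values are matched by a polynomial in $z$, so the holomorphic case suffices. ∎

## 3. Proof of the Theorem

Condition 1 covers $n\le0$, so fix $n\ge1$. In case (b), put $\delta=1$. Let $P$ be the sieve for the class of $n$ modulo

$$L=\delta n^2.$$

Let $\sigma$ be any automorphism of $\mathbb C$ fixing $F_g$ pointwise. The common fixed field of all such $\sigma$ is $F_g$, so it suffices to show that $\sigma$ fixes $c^+(n)$. Note that $\sigma\circ\chi=\chi$, because $\bar\chi(p)p^{k-1}=\lambda(p)^2-\lambda(p^2)\in F_g$ for all primes $p\nmid N$.

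### Step 1. The sieved form $Pf$ is weakly holomorphic

The negative integers congruent to $n$ modulo $L$ are the numbers

$$
n-jL=-nt,\qquad t=j\delta n-1,\quad j\ge1 .
$$

Since $t$ is prime to $n$, we have $\lambda(nt)=\lambda(n)\lambda(t)$. In case (b), $\lambda(n)=0$. In case (a), $t\equiv-1\pmod\delta$ and the quadratic character of $K$ is odd, so $\left(\frac{-\delta}{t}\right)=-1$. Some inert prime therefore divides $t$ to an odd power. Hence $t$ is not the norm of an ideal, and $\lambda(t)=0$.

In both cases $\lambda(nt)=0$, so $c^-(-nt)=0$ by condition 3. Thus $P$ removes every non-holomorphic term of $f$. By Fact B,

$$
u:=Pf=\sum_{m\equiv n\ (L)}c^+(m)q^m\ \in\ M^!_{2-k}(\Gamma_1(NL^2)).
$$

### Step 2. For $h=D^{k-1}f$, the difference $h^\sigma-h$ is a cusp form

We have $\Gamma(k-1,s)=(k-2)!\,e^{-s}\sum_{j=0}^{k-2}s^j/j!$. So each term of the second sum in (1) is $e^{2\pi im\bar z}$ times a polynomial in $y$ of degree at most $k-2$, and $D^{k-1}$ annihilates it. Fact C now gives

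$$
h|_k\gamma=\sum_m m^{k-1}c^+_\gamma(m)q^m\qquad\text{for all }\gamma\in\mathrm{SL}_2(\mathbb Z),
$$

and $h\in M^!_k(\Gamma_0(N),\chi)$. By Fact A, $h^\sigma$ lies in the same space. By condition 2 and $k\geq 2$, the form $h$ vanishes at every cusp of $\Gamma_0(N)$ other than $\infty$.

To see that $h^\sigma$ does too, let $E_4=1+240q+\cdots$ be the Eisenstein series of weight $4$ and put

$$E(z)=E_4(z)-E_4(Nz).$$

This form has rational coefficients. The constant term of $E|_4\gamma$ is $1-(\gcd(c,N)/N)^4$, so $E$ vanishes at $\infty$ and at no other cusp of $\Gamma_0(N)$. For large $r$, the product $hE^r$ is therefore a cusp form. By Fact A, so is $(hE^r)^\sigma=h^\sigma E^r$. Hence $h^\sigma$ vanishes at every cusp other than $\infty$.

Finally, $h^\sigma-h$ vanishes at $\infty$ by condition 1. So it is a cusp form.

### Step 3. Conclusion

By Step 1 and Fact A, the form $v=u^\sigma-u$ lies in $M^!_{2-k}(\Gamma_1(NL^2))$. Comparing $q$-expansions gives

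$$
D^{k-1}v=P(h^\sigma-h).
$$

The right side is a cusp form, by Step 2 and Fact B. By Fact C, the series $D^{k-1}(v|_{2-k}\gamma)$ therefore contains no negative powers of $q$, for any $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Since $D^{k-1}q^m=m^{k-1}q^m$, neither does $v|_{2-k}\gamma$.

Thus $v$ is a holomorphic modular form of weight $2-k\le0$, and so it is constant. Its $n$-th coefficient is $\sigma(c^+(n))-c^+(n)$, which must then be zero. ∎

## 4. Remarks

**A criterion without newforms.** Once $Pf$ is known to be weakly holomorphic, the argument uses nothing further about $g$. It therefore proves the following statement.

*Let $F\subset\mathbb C$ be a number field containing the values of $\chi$. Suppose that $f\in H_{2-k}(\Gamma_0(N),\chi)$ has principal part in $F[q^{-1}]$ at $\infty$ and constant principal parts at the other cusps. If $c^-$ vanishes on a residue class, then $c^+$ takes values in $F$ on that class.*

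**An example.** The newform $g=\eta(3z)^8\in S_4(\Gamma_0(9))$ has CM with $\delta=3$. The good form computed in [BOR] has

$$f^+=q^{-1}-\tfrac14q^2+\tfrac{49}{125}q^5-\cdots .$$

The twist used in [BOR] sees only the exponents $m\equiv1\pmod3$, so the general argument there reaches $c^+(2)$ through the Hecke relations. Step 1 instead uses the class $2\bmod 12$. Its negative members are $-2\cdot5,\,-2\cdot11,\,-2\cdot17,\dots$, and $c^-$ vanishes at all of them. So $\sum_{m\equiv2\,(12)}c^+(m)q^m=-\frac14q^2+\cdots$ is itself a weakly holomorphic modular form of weight $-2$.
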